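\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The Maximum Number of Stable Matchings\\ in Multi-Sided and Substitutable Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1976 Knuth asked how many stable matchings a marriage market can have, and whether the theory extends to three sexes. Karlin, Oveis Gharan and Weber showed that the answer to the first question is $2^{\Theta(n)}$. Their proof and its published refinements use the rotation poset, which does not exist in most other matching markets.

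We determine the maximum, up to a simply exponential factor, for several standard markets of this kind. With $r$ sides of $n$ agents and arbitrary strict preferences, it is $(n!)^{r-2}\,2^{\Theta(n)}$ for every fixed $r$. With $n$ agents of which $k\le n/3$ are couples, it is $k!\,2^{O(n)}$. With $n$ workers and any number of firms with substitutable preferences, it is less than $5.19^n$. The first two bounds come from one weighted inequality for stable matchings in hypergraphs. We also find the exact maximum for many-to-many substitutable markets that obey the law of aggregate demand: it is $2^{n^2/4}$ when each side has an even number $n$ of agents.
\end{abstract}

\section{Introduction}

In the marriage model of Gale and Shapley~\cite{GS}, each of $n$ men and $n$ women ranks the other side. A matching is \emph{stable} if no man and woman would both rather be with each other. Let $f(n)$ be the largest number of stable matchings in such an instance. Knuth~\cite{Knuth} asked for the growth of $f(n)$. Four decades later, Karlin, Oveis Gharan and Weber~\cite{KOW} proved that $f(n)=2^{\Theta(n)}$.

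Their proof starts from a bijection between stable matchings and the downsets of a poset~\cite{IL}. That structure is fragile. With three sides, or with couples, a stable matching need not exist~\cite{Alkan88,RothCouples}. When firms with substitutable preferences hire several workers, stable matchings exist, but their lattice need not be distributive~\cite{Blair}. We show that the bound does not depend on this structure, and we find the form it takes in each of these markets.

We begin with the model suggested by Knuth's question about three sexes. An \emph{$r$-sided market} has $r$ disjoint sets of $n$ agents. A \emph{family} contains one agent from each side, and every agent strictly ranks the families containing that agent. A partition into families is \emph{stable} if no family is preferred by all of its members to their own families. Let $f_r(n)$ be the maximum number of stable partitions, so that $f_2=f$. There are $(n!)^{r-1}$ partitions in all.

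\begin{theorem}\label{thm:sides}
For every $r\ge2$ there is a constant $C_r$ such that, for all $n$,
\[
f(n)\,(n!)^{r-2}\ \le\ f_r(n)\ \le\ C_r^{\,n}\,(n!)^{r-2}.
\]
In particular, $f_r(n)=(n!)^{r-2}\,2^{\Theta(n)}$.
\end{theorem}

Thus stability always saves exactly one factorial. The same argument handles rooms for $r$ people and job markets with couples; both models are defined in Section~\ref{sec:apps}.

\begin{theorem}\label{thm:rooms}
\emph{(a)} Fix $r\ge2$. For $n$ divisible by $r$, the maximum number of stable assignments of $n$ people to rooms of size $r$ is $((n/r)!)^{r-2}\,2^{O(n)}$.

\emph{(b)} A market with $n$ agents, $k$ of which are couples, has at most $k!\,2^{O(n)}$ stable assignments. Some such market has at least $k!$ whenever $n\ge3k$.
\end{theorem}

We next keep two sides and let a firm choose sets of workers. The usual assumption here is \emph{substitutability}~\cite{KC,Roth}: a worker who is hired from a pool is also hired from any smaller pool containing that worker. Formal definitions are in Section~\ref{sec:subst}.

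\begin{theorem}\label{thm:subst}
A substitutable market in which each worker $w$ takes at most $q_w$ jobs has at most $\exp\bigl(\frac{\pi^2}{6}\sum_w q_w\bigr)$ stable matchings. In particular, a many-to-one market with $n\ge1$ workers has fewer than $5.19^n$, whatever the number and size of the firms.
\end{theorem}

Neither hypothesis can be dropped. Without the quotas, a substitutable market with $n$ agents on each side can have $(n/2)!$ stable matchings in which everyone has just two partners.

Finally, in one standard model Knuth's question has an exact answer. The \emph{law of aggregate demand}~\cite{Alkan02,HM} says that an agent chooses at least as many partners from a larger pool.

\begin{theorem}\label{thm:exact}
A substitutable market with $m$ acceptable pairs in which every agent obeys the law of aggregate demand has at most $2^{m/4}$ stable matchings. For even $n$, the maximum over such markets with $n$ firms and $n$ workers is exactly $2^{n^2/4}$.
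\end{theorem}

Theorems~\ref{thm:sides} and~\ref{thm:rooms} follow from a weighted inequality for hypergraphs, Theorem~\ref{thm:main}. The idea is as follows. If the members of a potential family fared independently in a random stable matching, they would sometimes all prefer that family, and it would block. So their outcomes are dependent. An agent with many plausible families is therefore correlated with many disjoint groups of other agents. Revealing a small random set of agents then gives information about that agent, and this forces the entropy to fall quickly. Theorem~\ref{thm:subst} has a separate, short proof: we give a random procedure that outputs each stable matching with probability at least $\exp(-\frac{\pi^2}{6}\sum_wq_w)$.

These results do not improve the base of the exponent for $f(n)$ itself. Its value remains open.

\subsection{Related Work}

\paragraph{Lower bounds:}
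The instances of Irving and Leather~\cite{IL} give $f(n)=\Omega(2.28^n)$ for powers of two, by an analysis of Knuth reported in~\cite{GI}. Thurber~\cite{Thurber} extended this to all $n$, losing a polynomial factor. Marriage instances are substitutable, so the many-to-one bound in Theorem~\ref{thm:subst} is tight up to the base.

\paragraph{Upper bounds:}
The base obtained in~\cite{KOW} is $2^{17}$. Palmer and P\'alv\"olgyi~\cite{PP} brought in the entropy method and stated the base $3.55$. Kawarabayashi, Wada and Yoneda~\cite{KWY} report that this calculation actually gives $4.01$, and they prove $f(n)<2.999^n$. All three proofs use rotations. They transfer by reductions to two-person rooms and to firms that rank workers individually. We know of no earlier bound of the right order for $r\ge3$, for couples, or for general substitutable preferences. For marriage instances with $m$ acceptable pairs, Eppstein~\cite{Eppstein} derived the bound $6^{m/9}$ from a count of perfect matchings and noted that it is not tight. Theorem~\ref{thm:exact} gives the tight bound, attained by disjoint $2\times2$ instances.

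\paragraph{General markets:}
Deciding whether a three-sided market has a stable partition is NP-complete~\cite{NH}. The hypergraph model we use is that of Aharoni and Fleiner~\cite{AF}. The lattice structure under the law of aggregate demand is due to Alkan~\cite{Alkan02} and Fleiner~\cite{Fleiner}. We need it only for Theorem~\ref{thm:exact}.

\paragraph{Counting:}
Counting the stable matchings of a given marriage instance is \#P-complete~\cite{IL}. Approximating their number is equivalent to \#BIS, for which Liu and Yin~\cite{LY} recently gave a subexponential algorithm. Our question is the extremal one.

\paragraph{Techniques:}
Revealing variables in random order comes from Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}, and is used in~\cite{PP,KWY}. Paying for correlations with a drop in entropy is the idea of the pinning lemma~\cite{Montanari,RT}. Hitting one of many disjoint local checks with a random set is the argument of Katz and Trevisan~\cite{KT} for locally decodable codes. The proof of Theorem~\ref{thm:subst} follows the pattern of the satisfiability coding lemma~\cite{PPZ} and uses a form of the sampling identity of G\"artner and Welzl~\cite{GW}.

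\section{Preliminaries and main technical theorem}

Logarithms are natural, and $0\log0=0$.

\begin{definition}[Contract system]
A \emph{contract system of rank $r$} consists of a set $V$ of $n$ agents and a finite set of \emph{contracts}. Each contract has between $2$ and $r$ members. Different contracts may have the same members. Each agent strictly ranks the contracts containing that agent, and prefers all of them to being unmatched.
\end{definition}

We use set notation for the members of a contract.

\begin{definition}[Stable matching]
A \emph{matching} is a set $M$ of pairwise disjoint contracts. A contract \emph{blocks} $M$ if each of its members strictly prefers it to their outcome in $M$. The matching is \emph{stable} if no contract blocks it.
\end{definition}

Two agents with opposite rankings of $T$ common contracts already have $T$ stable matchings. The next definition charges for this source of multiplicity.

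\begin{definition}[Admissible weights]
Positive weights $\omega_e$ on the contracts are \emph{admissible} if
\[
\sum_{e\supseteq\{v,v'\}}\omega_e\le1\qquad\text{for all distinct agents }v,v'.
\]
\end{definition}

In particular $\omega_e\le1$. Our main technical theorem says that there is no other source of superexponential growth.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a constant $c_r$ such that, in every contract system of rank $r$ with $n$ agents and admissible weights,
\[
\sum_{M\text{ stable}}\ \prod_{e\in M}\omega_e\ \le\ c_r^{\,n}.
\]
\end{theorem}

If any two agents share at most one contract, we may take all weights equal to $1$, and there are at most $c_r^n$ stable matchings. For $r=2$ this is the theorem of~\cite{KOW}.

\section{Proof of main technical theorem}

For a random stable matching $M$, let $X_v$ be the outcome of agent $v$: a contract, or being unmatched. For $S\subseteq V$ write $X_S=(X_v)_{v\in S}$. A \emph{$\delta$-sample} contains each agent independently with probability $\delta$, independently of $M$.

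The key lemma concerns contracts that are much less likely than their weights. If these carry noticeable probability in total, then a small sample is informative.

\begin{lemma}\label{lem:key}
Let $M$ have any distribution on stable matchings, and put $x_e=\Pr[e\in M]$. For $0<\eta<1$, define
\[
\lambda=\frac1n\sum_{e:\ x_e\le\eta\omega_e}x_e .
\]
Let $S$ be an $\eta^{1/r}$-sample and put $x'_e=\Pr[e\in M\mid X_{S\setminus e}]$. Then
\[
\frac1n\sum_{e:\ x_e>0}\E\Bigl[x'_e\log\frac{x'_e}{x_e}\Bigr]\ \ge\ \frac{(\lambda/4)^{2r+1}}{8r^4}-\eta .
\]
\end{lemma}

The proof is in Section~\ref{sec:key}. We first deduce Theorem~\ref{thm:main}.

Let $W$ be the sum in the theorem. We may assume $W>0$. Draw a stable matching $M$ with probability $\prod_{e\in M}\omega_e/W$. Then
\begin{equation}\label{eq:gibbs}
\log W=H(M)+\sum_e\Pr[e\in M]\log\omega_e ,
\end{equation}
where $H$ denotes entropy. For $0\le u\le1$ let $S_u$ be a $u$-sample, and define
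\[
y_e(u)=\Pr[e\in M\mid X_{S_u\setminus e}],\qquad
\psi_e(u)=\E\Bigl[y_e(u)\log\frac{\omega_e}{y_e(u)}\Bigr],\qquad
\Psi(u)=\frac1n\sum_e\psi_e(u).
\]
Each $\psi_e$ is a polynomial in $u$. It is nonincreasing by Jensen's inequality, because $y\log(\omega_e/y)$ is concave in $y$ and a larger sample reveals more.

\begin{claim}\label{cl:area}
$\displaystyle\frac1n\log W\le1+\int_0^1r(1-u)^{r-1}\Psi(u)\,du$.
\end{claim}

\begin{proof}
Give the agents independent uniform times in $[0,1]$, and reveal their outcomes in order of time. By the chain rule, $H(M)$ is the sum of the conditional entropies of the $X_v$. The conditional entropy of $X_v$ has one term $\E[-p\log p]$ for each possible outcome, where $p$ is the conditional probability of that outcome. The term for being unmatched is at most $1$.

The term for a contract $e$ vanishes unless $v$ is the first member of $e$ to be revealed, since otherwise $p\in\{0,1\}$. Let $\tau_e$ be the time of that first member. Given $\tau_e=u$, the set of earlier agents is distributed as $S_u\setminus e$. Since $\E\,y_e(u)=\Pr[e\in M]$, equation~\eqref{eq:gibbs} gives
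\[
\log W\le n+\sum_e\E\,\psi_e(\tau_e).
\]
Now $\tau_e$ is the minimum of at most $r$ uniform variables, and $\psi_e$ is nonincreasing. So the right side does not decrease if we replace $\tau_e$ by the minimum of exactly $r$ of them, whose density is $r(1-u)^{r-1}$.
\end{proof}

It remains to show that $\Psi$ can be large only for a short time. For integers $j\ge1$ put
\[
\varepsilon_j=\exp(-j/(2r)),\qquad t_j=2\sum_{i\ge j}\varepsilon_i .
\]
Choose $j_0\ge1$, depending only on $r$, such that $t_{j_0}\le1/(2r)$ and
\begin{equation}\label{eq:j0}
\frac{(8s^2)^{-(2r+1)}}{8r^4}-\exp(-s)\ \ge\ \exp(-s/(2r))\qquad\text{for all real }s\ge j_0 .
\end{equation}

\begin{claim}\label{cl:drop}
If $j\ge j_0$, $u\le1/(2r)$ and $\Psi(u)>j+1$, then there is $0<\delta\le\varepsilon_j$ with
$\Psi(u+\delta)\le\Psi(u)-\delta/\varepsilon_j$.
\end{claim}

\begin{proof}
For $s\ge0$ let
\[
L(s)=\frac1n\sum_e\E\bigl[y_e(u)\,\mathbf 1\{y_e(u)\le\exp(-s)\,\omega_e\}\bigr].
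\]
A matching has at most $n$ contracts, so $L(s)\le1$. Keeping only the positive part of each logarithm in $\Psi$, we get
\[
j+1<\Psi(u)\le\int_0^\infty L(s)\,ds\le j+\int_j^\infty L(s)\,ds .
\]
As $\int_j^\infty s^{-2}ds\le1$, some $s\ge j$ has $L(s)\ge s^{-2}$. Set $\eta=\exp(-s)$ and $\delta=\eta^{1/r}\le\varepsilon_j$.

Apply Lemma~\ref{lem:key} to the conditional distribution of $M$ given $S_u$ and $X_{S_u}$, with a fresh $\delta$-sample $S$. A contract that meets $S_u$ has conditional probability $0$ or $1$, and contributes nothing to either side. For a contract disjoint from $S_u$, the lemma's $x_e$ is $y_e(u)$, and its $x'_e$ is
\[
y'_e=\Pr[e\in M\mid X_{(S_u\cup S)\setminus e}].
\]
The event $e\cap S_u=\emptyset$ has probability at least $1-ru\ge1/2$, and it is independent of $y_e(u)$ and $y'_e$. Hence $\E\lambda\ge L(s)/2\ge1/(2s^2)$.

The set $S_u\cup S$ is a $u'$-sample for some $u'\le u+\delta$, and
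\[
\psi_e(u)-\psi_e(u')=\E\Bigl[y'_e\log\frac{y'_e}{y_e(u)}\Bigr]\ge0 .
\]
So $\Psi(u)-\Psi(u+\delta)$ is at least the expectation of the left side of the lemma. By Jensen's inequality and~\eqref{eq:j0},
\[
\Psi(u)-\Psi(u+\delta)\ \ge\ \frac{(8s^2)^{-(2r+1)}}{8r^4}-\eta\ \ge\ \exp(-s/(2r))\ =\ \delta\exp(s/(2r))\ \ge\ \delta/\varepsilon_j . \qedhere
\]
\end{proof}

\begin{claim}\label{cl:level}
$\Psi(t_j)\le j+1$ for every $j\ge j_0$.
\end{claim}

\begin{proof}
This holds for all sufficiently large $j$, since $\Psi(0)$ is finite. We induct downward. Suppose that $\Psi(t_{j+1})\le j+2$ but $\Psi(t_j)>j+1$. By continuity there is a largest $u\in[t_{j+1},t_j]$ with
\begin{equation}\label{eq:line}
\Psi(u)\le j+2-(u-t_{j+1})/\varepsilon_j .
\end{equation}
Since $\Psi(u)\ge\Psi(t_j)>j+1$, we have $u<t_{j+1}+\varepsilon_j$. Take $\delta$ from Claim~\ref{cl:drop}. Then $u+\delta\le t_{j+1}+2\varepsilon_j=t_j$, and $u+\delta$ also satisfies~\eqref{eq:line}. This contradicts the choice of $u$.
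\end{proof}

By Claim~\ref{cl:level} and monotonicity, $\Psi(u)\le j_0+1+|\{j\ge j_0:u<t_j\}|$ for all $u>0$. Claim~\ref{cl:area} now gives
\[
\frac1n\log W\le j_0+2+r\sum_{j\ge j_0}t_j .
\]
The right side is finite and depends only on $r$. This proves Theorem~\ref{thm:main}.

\subsection{Proof of main technical lemma}\label{sec:key}

We now prove Lemma~\ref{lem:key}. Ignore contracts with $x_e=0$, and put
\[
\theta=\frac\lambda4,\qquad \beta=\frac{\theta^r}{2r},\qquad \gamma=\frac{\theta^r}{2r^2}.
\]
The left side of the lemma is nonnegative by Jensen's inequality. If $\eta>\theta\gamma/r$, the right side is negative. So assume $\eta\le\theta\gamma/r$.

Call a contract $b$ \emph{light} if $x_b\le\eta\omega_b$. The \emph{mass} of a set of contracts is the sum of their probabilities $x_b$, so the light contracts have mass $4\theta n$. Admissibility gives the following property.
\begin{equation}\label{eq:pair}
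\text{The light contracts containing two given agents have mass at most }\eta .
\end{equation}
For $v\in b$, let $B_v(b)$ be the event that $v$ strictly prefers $b$ to $X_v$. Call two agents \emph{close} if the contracts containing both have mass at least $\gamma$. Call a light contract $b$ \emph{good} if no two of its members are close, and $\Pr[B_v(b)]\ge\theta$ for every $v\in b$.

\begin{claim}\label{cl:good}
The good contracts have mass at least $2\theta n$.
\end{claim}

\begin{proof}
Fix $v$, and consider the light contracts $b\ni v$ with $\Pr[B_v(b)]<\theta$. If there are any, let $b_0$ be the one that $v$ likes best. Their mass is at most $x_{b_0}+\Pr[B_v(b_0)]\le\eta+\theta$.

An agent has at most $r-1$ partners in $M$, and so is close to at most $(r-1)/\gamma$ agents. By~\eqref{eq:pair}, the light contracts containing a close pair have mass at most $n(r-1)\eta/\gamma$. In total, the light contracts that are not good have mass at most $n(\theta+r\eta/\gamma)\le2\theta n$.
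\end{proof}

The next claim is the only place where stability is used.

\begin{claim}\label{cl:cov}
Every good contract $b$ has a member $v$ and a $\{0,1\}$-valued function $Y$ of $X_{b\setminus\{v\}}$ such that
\[
\sum_{e:\ e\cap b=\{v\}}\bigl|\Cov(Y,\mathbf 1_{e\in M})\bigr|\ \ge\ \beta .
\]
\end{claim}

\begin{proof}
Let $v_1,\dots,v_k$ be the members of $b$, and let $I_i$ be the indicator of $B_{v_i}(b)$. Since $b$ never blocks, $I_1\cdots I_k=0$. Telescoping,
\[
\sum_{i=2}^k\Cov(I_1\cdots I_{i-1},I_i)\prod_{l>i}\E I_l
=\E[I_1\cdots I_k]-\prod_{i=1}^k\E I_i\le-\theta^r .
\]
So for some $i$, the function $Y=I_1\cdots I_{i-1}$ has $\Cov(Y,1-I_i)\ge\theta^r/r=2\beta$. Put $v=v_i$.

Now $1-I_i$ is the sum of $\mathbf 1_{e\in M}$ over the contracts $e\ni v$ that $v$ likes at least as much as $b$. Those that contain a second member of $b$ have mass at most $(r-1)\gamma\le\beta$. Since $\Cov(Y,\mathbf 1_{e\in M})\le x_e$, they contribute at most $\beta$ to the covariance. The others contribute at least $\beta$.
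\end{proof}

Assign each good contract to an agent $v$ given by Claim~\ref{cl:cov}. Let $m_v\le1$ be the mass assigned to $v$, so that $\sum_vm_v\ge2\theta n$. Say that $S$ \emph{informs} $v$ if $b\setminus\{v\}\subseteq S$ for some $b$ assigned to $v$.

\begin{claim}\label{cl:hit}
The sample $S$ informs $v$ with probability at least $m_v/(2r)$.
\end{claim}

\begin{proof}
Among the contracts assigned to $v$, repeatedly pick one, say $b$, and discard all those that meet $b\setminus\{v\}$. By~\eqref{eq:pair}, each step discards mass at most $r\eta$. So we pick at least $m_v/(r\eta)$ contracts whose sets $b\setminus\{v\}$ are pairwise disjoint. These sets lie in $S$ independently, each with probability at least $\eta$. At least one does so with probability at least $1-\exp(-m_v/r)\ge m_v/(2r)$.
\end{proof}

Fix $S$ for the moment, and let $D_e=\E[x'_e\log(x'_e/x_e)]\ge0$, with the expectation over $M$ only. The variable $x'_e/x_e$ is nonnegative with mean $1$, so Pinsker's inequality gives
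\[
D_e\ge\frac{(\E|x'_e-x_e|)^2}{2x_e}.
\]
Suppose that $S$ informs $v$ through $b$, and let $Y$ be the function from Claim~\ref{cl:cov}. If $e\cap b=\{v\}$, then $Y$ is a function of $X_{S\setminus e}$. Hence
\[
|\Cov(Y,\mathbf 1_{e\in M})|=|\E[Y(x'_e-x_e)]|\le\E|x'_e-x_e| .
\]
Since $\sum_{e\ni v}x_e\le1$, the Cauchy--Schwarz inequality yields $\sum_{e\ni v}D_e\ge\beta^2/2$.

Finally, average over $S$ and sum over $v$. Each contract is counted at most $r$ times, so
\[
\sum_e\E_S D_e\ \ge\ \frac1r\sum_v\frac{m_v}{2r}\cdot\frac{\beta^2}2\ \ge\ \frac{\theta\beta^2n}{2r^2}\ =\ \frac{\theta^{2r+1}n}{8r^4}.
\]
This proves Lemma~\ref{lem:key}.

\section{Families, rooms and couples}\label{sec:apps}

For each model we choose admissible weights and give a matching construction.

\begin{proof}[Proof of Theorem~\ref{thm:sides}]
Take the families as contracts. Two agents lie in at most $n^{r-2}$ common families, so the constant weight $n^{-(r-2)}$ is admissible. A partition has $n$ families. By Theorem~\ref{thm:main},
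\[
f_r(n)\le c_r^{\,rn}\,n^{(r-2)n},
\]
and the upper bound follows from $n^n\le\exp(n)\,n!$.

For the lower bound, let the first two sides be the men and women of an instance with $f(n)$ stable matchings. Fix an order on the tuples that contain one agent from each remaining side. A man ranks families first by the woman, and then by this order. A woman ranks them first by the man, and then by the reverse order. The other agents have arbitrary preferences.

Extend any stable marriage to a partition, in any of the $(n!)^{r-2}$ possible ways, and consider any family. If its man and woman are married to each other, they cannot both strictly prefer it, because their orders are opposite. If they are not, one of them prefers their own spouse. So the partition is stable.
\end{proof}

In the \emph{room problem}, every $r$-subset of the $n$ people is a contract, and a stable assignment is a stable matching that covers everyone.

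\begin{proof}[Proof of Theorem~\ref{thm:rooms}(a)]
The weight $n^{-(r-2)}$ is again admissible. It gives the upper bound $c_r^n\,n^{(r-2)n/r}=((n/r)!)^{r-2}\,2^{O(n)}$. For the lower bound, take the construction above with $n/r$ agents on each side, and let everyone rank the rooms that are not families last.
\end{proof}

In a \emph{market with couples}~\cite{RothCouples}, the agents are positions, single applicants and couples. Each position holds at most one person, and strictly ranks the people it finds acceptable. A \emph{placement} gives a position to a single applicant or to one member of a couple, or gives distinct positions to both members. We consider only placements that are acceptable to everyone involved, and singles and couples rank these strictly. An assignment is a set of disjoint placements. It is unstable if some single or couple prefers a placement in which each position is vacant or likes the proposed person at least as much as its current occupant.

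\begin{proof}[Proof of Theorem~\ref{thm:rooms}(b)]
Take the placements as contracts. A position ranks them by the person it receives, breaking ties arbitrarily. A blocking contract makes an assignment unstable, so every stable assignment is a stable matching of this rank-$3$ system.

Give weight $1$ to placements of singles, $1/4$ to placements of one member of a couple, and $1/(4n)$ to placements of both members. A couple and a position share total weight at most $2\cdot\frac14+2n\cdot\frac1{4n}=1$. Two positions share at most $\frac12$. So the weights are admissible. Every assignment has weight at least $(4n)^{-k}$, so at most
\[
c_3^{\,n}(4n)^k\le(4c_3)^n\exp(n)\,k!
\]
of them are stable.

For the lower bound, take $k$ couples and $k$ pairs of positions $(h_i,h'_i)$, and add idle agents to reach $n$. The couples accept only the placements $(h_i,h'_i)$. Each $h_i$ ranks the first members of the couples in one fixed order, and each $h'_i$ ranks the second members in the reverse order. All $k!$ assignments of couples to pairs are stable.
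\end{proof}

\section{Markets with substitutable preferences}\label{sec:subst}

A two-sided market is a simple bipartite graph on firms and workers, whose edges are the acceptable pairs. Each agent $v$ has a \emph{choice function} $C_v$, which selects a subset $C_v(A)\subseteq A$ from each set $A$ of edges at $v$. For a set $M$ of edges, $M_v$ denotes those at $v$. We write $A+e$ for $A\cup\{e\}$.

\begin{definition}[Substitutable market]
The market is \emph{substitutable} if every choice function satisfies:
\begin{itemize}
\item \textbf{Substitutability:} if $e\in C_v(A)$ and $e\in B\subseteq A$, then $e\in C_v(B)$.
\item \textbf{Consistency:} if $C_v(A)\subseteq B\subseteq A$, then $C_v(B)=C_v(A)$.
\end{itemize}
Worker $w$ \emph{takes at most $q_w$ jobs} if $|C_w(A)|\le q_w$ for all $A$. Agent $v$ obeys the \emph{law of aggregate demand} if $B\subseteq A$ implies $|C_v(B)|\le|C_v(A)|$.
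\end{definition}

Consistency is automatic when an agent chooses the best subset under a strict ranking of sets.

\begin{definition}[Stability]
A set $M$ of edges is a \emph{stable matching} if $C_v(M_v)=M_v$ for every $v$, and no edge $e=hw\notin M$ has both $e\in C_h(M_h+e)$ and $e\in C_w(M_w+e)$.
\end{definition}

\subsection{Proof of Theorem~\ref{thm:subst}}

Consider the following random procedure. Give each firm $h$ an independent uniform time $t_h\in(0,1)$, and process the firms in order of time.
\begin{enumerate}
\item Firm $h$ starts with the set $A$ of all its edges. While $C_h(A)$ contains an edge that $h$ has not yet offered, it offers the first such edge in a fixed order. If the offer is refused, the edge is deleted from $A$.
\item Suppose that worker $w$ is offered $e=hw$. Let $P$ be the set of all earlier offers to $w$, accepted or not. Call $e$ \emph{live} if $e\in C_w(P+e)$. A live offer is accepted with probability $t_h$. Any other offer is refused.
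\end{enumerate}
The output is the set of accepted offers.

Fix a stable matching $M$. In the \emph{$M$-run}, an offer is accepted exactly when it belongs to $M$. A firm's offers depend only on the answers it receives, so the set $R$ of offers made in the $M$-run does not depend on the times.

\begin{claim}\label{cl:run}
We have $M\subseteq R$, and $C_w(R_w)=M_w$ for every worker $w$.
\end{claim}

\begin{proof}
While firm $h$ is processed, we always have $M_h\subseteq A$. When it stops, every edge of $C_h(A)$ has been offered and accepted. Thus $C_h(A)\subseteq M_h\subseteq A$, and consistency gives $C_h(A)=C_h(M_h)=M_h$. So all of $M_h$ is offered.

Now let $e=hw\in R\setminus M$. When $e$ was offered, it was in $C_h(A)$ for some $A\supseteq M_h+e$. By substitutability, $e\in C_h(M_h+e)$. Stability gives $e\notin C_w(M_w+e)$, and so $e\notin C_w(R_w)$. Hence $C_w(R_w)\subseteq M_w\subseteq R_w$, and consistency finishes the proof.
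\end{proof}

So the $M$-run outputs $M$, and by substitutability every edge of $M$ is live in it. Write $t_e$ for the time of the firm of $e$. Given the times, the probability $p$ that the procedure performs the $M$-run satisfies
\[
\log\frac1p=\sum_{e\in M}\log\frac1{t_e}+\sum_{e\in R\setminus M,\ e\text{ live}}\log\frac1{1-t_e}.
\]
Replacing $t_e$ by $1-t_e$ in the first sum does not change its expectation. Therefore
\[
\E\log\frac1p=\sum_w\int_0^1\log\frac1{1-t}\ \sum_{e\in R_w}\Pr[e\text{ is live}\mid t_e=t]\,dt .
\]
Let $R_w^t$ contain each edge of $R_w$ independently with probability $t$. The edges at $w$ belong to distinct firms, so their times are independent. Hence
\[
\sum_{e\in R_w}\Pr[e\text{ is live}\mid t_e=t]
=\sum_{e\in R_w}\Pr[e\in C_w(R_w^t+e)]
=\frac{\E|C_w(R_w^t)|}{t}\le\frac{q_w}t .
\]
Put $Q=\sum_wq_w$. Since $\int_0^1\frac1t\log\frac1{1-t}\,dt=\pi^2/6$, we get $\E\log(1/p)\le\pi^2Q/6$. By Jensen's inequality, the procedure outputs $M$ with probability at least $\exp(-\pi^2Q/6)$. These probabilities sum to at most $1$ over all stable $M$. As $\exp(\pi^2/6)<5.19$, the theorem follows. \qed

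\subsection{Both hypotheses are needed}\label{sec:needed}

First drop substitutability. Take $k$ firms and $k$ disjoint pairs of workers, each worker taking one job. A firm hires its favorite complete pair in the pool, or nobody if there is none. No firm that holds a pair wants one more worker, so all $k!$ assignments of pairs to firms are stable.

Next drop the quotas. Take firms $a_i,a'_i$ and workers $b_j,b'_j$ for $1\le i,j\le k$. The directed cycles
\[
\Gamma_{ij}:\quad a_i\to b_j\to a'_i\to b'_j\to a_i
\]
partition the edges of the complete bipartite graph. Each agent chooses all available entering edges. The agent chooses an available leaving edge exactly when no entering edge from a different cycle is available. These choices are substitutable and consistent.

For any permutation $\pi$, the union of the cycles $\Gamma_{i\pi(i)}$ is stable: each agent keeps both of its edges, and any other edge is rejected by its tail. So with $n=2k$ agents on each side, there are at least $(n/2)!$ stable matchings in which everyone has two partners.

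\subsection{Proof of Theorem~\ref{thm:exact}}

We use the following result.

\begin{theorem}[{\cite{Alkan02,Fleiner}}]\label{thm:lattice}
Consider a substitutable market in which every agent obeys the law of aggregate demand. For stable matchings, write $M\le M'$ if $C_w(M_w\cup M'_w)=M'_w$ for every worker $w$. This is equivalent to $C_h(M_h\cup M'_h)=M_h$ for every firm $h$. Under this order the stable matchings form a distributive lattice, and their indicator vectors satisfy
\[
\mathbf 1_{M\vee M'}+\mathbf 1_{M\wedge M'}=\mathbf 1_M+\mathbf 1_{M'} .
\]
Each agent has the same number of partners in every stable matching.
\end{theorem}

By Birkhoff's representation theorem, the stable matchings correspond to the downsets of a poset $(\mathcal R,\prec)$. We call its elements rotations. By the displayed identity, the effect of adding a rotation $\rho$ to a downset does not depend on the downset. It removes a fixed set $\rho^-$ of edges and adds a fixed set $\rho^+$. Degrees are preserved and the graph is simple, so $|\rho^-|=|\rho^+|\ge2$. If this size is $2$, then $\rho^-$ and $\rho^+$ are the two perfect matchings of a $4$-cycle.

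\begin{claim}\label{cl:once}
The sets $\rho^+$ are pairwise disjoint, and so are the sets $\rho^-$. If $\rho^+\cap\sigma^-\ne\emptyset$, then $\rho\prec\sigma$.
\end{claim}

\begin{proof}
Suppose that $M\le M'\le M''$ and $e=hw\in M\cap M''$. Then $e\in C_h(M_h\cup M'_h)$ and $e\in C_w(M'_w\cup M''_w)$. Substitutability and the stability of $M'$ force $e\in M'$. So when the rotations are applied in the order of any linear extension, an edge that is removed never returns. This gives the disjointness. It also shows that if $\rho^+$ meets $\sigma^-$, then $\rho$ precedes $\sigma$ in every linear extension.
\end{proof}

For $P\subseteq\mathcal R$, let $m(P)$ be the number of edges added or removed by rotations in $P$.

\begin{claim}\label{cl:count}
Every $P\subseteq\mathcal R$, with the induced order, has at most $2^{m(P)/4}$ downsets.
\end{claim}

\begin{proof}
We induct on $|P|$; the empty case is trivial. Let $\rho$ be minimal in $P$, and let $U$ consist of $\rho$ and the elements of $P$ above it. Downsets containing $\rho$ correspond to downsets of $P\setminus\{\rho\}$, and the others are the downsets of $P\setminus U$. Put
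\[
a=m(P)-m(P\setminus\{\rho\}),\qquad b=m(P)-m(P\setminus U).
\]
The induction closes if $2^{-a/4}+2^{-b/4}\le1$. This holds whenever $(a,b)$ is coordinatewise at least $(4,4)$, $(3,6)$ or $(2,8)$.

By Claim~\ref{cl:once}, $a$ equals $|\rho^-|$ plus the number of edges of $\rho^+$ that no rotation in $U$ removes. The same claim gives
\[
b\ge|\rho^-|+\sum_{\sigma\in U}|\sigma^+| .
\]
If $U=\{\rho\}$, then $a,b\ge4$. Otherwise $b\ge6$, and the only remaining case is $a=2$, $b\le7$.

In that case $U=\{\rho,\sigma\}$, $|\rho^+|=2$ and $\rho^+\subseteq\sigma^-$. If $|\sigma^-|=2$, then both rotations act on the same $4$-cycle. This gives $\sigma^+=\rho^-$ and hence $\sigma\prec\rho$, which is impossible. So $|\sigma^+|\ge3$ and $b=7$. A downset of $P$ is determined by a downset of $P\setminus U$ together with one of the three downsets of $U$. Since $3<2^{7/4}$, the claim follows.
\end{proof}

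Taking $P=\mathcal R$ gives the bound $2^{m/4}$. With $n$ agents on each side, $m\le n^2$.

For tightness, let $n=2k$ and take the cycles $\Gamma_{ij}$ of Section~\ref{sec:needed}, with new choice functions. From each cycle through an agent, the agent chooses the entering edge if it is available, and otherwise the leaving edge if that is available. These choices are substitutable and consistent, and obey the law of aggregate demand. Pick one of the two perfect matchings of each cycle. Every unused edge is rejected by its tail, so all $2^{k^2}=2^{n^2/4}$ outcomes are stable. \qed

\section{Conclusion}

For contracts of bounded size, the only source of superexponentially many stable matchings is that two agents can share many contracts. This determines the order of the maximum for multi-sided markets, rooms and couples. In two-sided markets, substitutability and quotas on one side are enough for a simply exponential bound.

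We have made no attempt to optimize $c_r$, and we do not know whether it can be chosen independently of $r$. We also do not know whether substitutable firms allow exponentially more stable matchings than marriage instances with the same number of workers. The exact growth rate of $f(n)$ is still unknown.

\begin{thebibliography}{KOW18}
\small

\bibitem[AF03]{AF} R. Aharoni and T. Fleiner. On a lemma of Scarf. \emph{J. Combin. Theory Ser. B}, 87, 2003.

\bibitem[Alk88]{Alkan88} A. Alkan. Nonexistence of stable threesome matchings. \emph{Math. Social Sci.}, 16, 1988.

\bibitem[Alk02]{Alkan02} A. Alkan. A class of multipartner matching markets with a strong lattice structure. \emph{Econom. Theory}, 19, 2002.

\bibitem[Bla88]{Blair} C. Blair. The lattice structure of the set of stable matchings with multiple partners. \emph{Math. Oper. Res.}, 13, 1988.

\bibitem[Epp20]{Eppstein} D. Eppstein. The graphs of stably matchable pairs. arXiv:2010.09230, 2020.

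\bibitem[Fle03]{Fleiner} T. Fleiner. A fixed-point approach to stable matchings and some applications. \emph{Math. Oper. Res.}, 28, 2003.

\bibitem[GI89]{GI} D. Gusfield and R. W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem[GS62]{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly}, 69, 1962.

\bibitem[GW01]{GW} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 25, 2001.

\bibitem[HM05]{HM} J. W. Hatfield and P. R. Milgrom. Matching with contracts. \emph{Amer. Econ. Rev.}, 95, 2005.

\bibitem[IL86]{IL} R. W. Irving and P. Leather. The complexity of counting stable marriages. \emph{SIAM J. Comput.}, 15, 1986.

\bibitem[KC82]{KC} A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50, 1982.

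\bibitem[Knu76]{Knuth} D. E. Knuth. \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem[KOW18]{KOW} A. R. Karlin, S. Oveis Gharan, and R. Weber. A simply exponential upper bound on the maximum number of stable matchings. In \emph{STOC}, 2018. arXiv:1711.01032.

\bibitem[KT00]{KT} J. Katz and L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. In \emph{STOC}, 2000.

\bibitem[KWY26]{KWY} K. Kawarabayashi, H. Wada, and M. Yoneda. A sub-$3^n$ upper bound on the number of stable matchings. arXiv:2611.06604, 2026.

\bibitem[LY26]{LY} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem[Mon08]{Montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 19, 2008.

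\bibitem[NH91]{NH} C. Ng and D. S. Hirschberg. Three-dimensional stable matching problems. \emph{SIAM J. Discrete Math.}, 4, 1991.

\bibitem[PP21]{PP} C. Palmer and D. P\'alv\"olgyi. At most $3.55^n$ stable matchings. In \emph{FOCS}, 2021. arXiv:2011.00915.

\bibitem[PPZ97]{PPZ} R. Paturi, P. Pudl\'ak, and F. Zane. Satisfiability coding lemma. In \emph{FOCS}, 1997.

\bibitem[Rad97]{Rad} J. Radhakrishnan. An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A}, 77, 1997.

\bibitem[Rot84a]{RothCouples} A. E. Roth. The evolution of the labor market for medical interns and residents: a case study in game theory. \emph{J. Polit. Econ.}, 92, 1984.

\bibitem[Rot84b]{Roth} A. E. Roth. Stability and polarization of interests in job matching. \emph{Econometrica}, 52, 1984.

\bibitem[RT12]{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

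\bibitem[Thu02]{Thurber} E. G. Thurber. Concerning the maximum number of stable matchings in the stable marriage problem. \emph{Discrete Math.}, 248, 2002.

\end{thebibliography}
\end{document}
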